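\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{\bf Topological entanglement entropy and modular commutator of the CAR-Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every pure quasi-free state of lattice fermions in the plane with a spectral or a mobility gap, the topological entanglement entropy tends to $0$ and the modular commutator tends to $\pi\nu/6$, where $\nu$ is the Chern number. No symmetry is assumed. For regions of size $L$ both errors are $O(L^{-2+\varepsilon})$, and the exponent $2$ is optimal. The proof starts from the Halmos decomposition for the basis projection and the projection onto a region.

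In dimension $d$ the same method bounds the conditional mutual information by $O(L^{d-4+\varepsilon})$. This is again optimal, so the asymptotic Markov property holds for all such states exactly when $d\le3$. For the non-abelian phase of Kitaev's honeycomb model we obtain the predicted limits $\log2$ and $\pm\pi/6$.
\end{abstract}

AMS-class: 46L60, 47A05, 81P40, 81V70

\section{Introduction}

The topological entanglement entropy and the modular commutator are two numbers obtained from the local restrictions of a pure state of a planar lattice system. For a bounded region $Z$ let $\rho_Z$ be the density matrix, $S_Z$ its entropy and $K_Z=-\log\rho_Z$ the modular Hamiltonian. Divide a disc or a square of size $L$ into three sectors $A,B,C$, in counterclockwise order, and put
\begin{align}
\gamma&:=S_{AB}+S_{BC}+S_{AC}-S_A-S_B-S_C-S_{ABC},\label{gamma}\\
J&:=i\,\omega([K_{AB},K_{BC}]),\label{J}
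\end{align}
where $\omega$ is the state and juxtaposition means union. Kitaev and Preskill \cite{KP} (see also Levin and Wen \cite{LW}) and Kim, Shi, Kato and Albert \cite{KSKA} proposed, respectively, that gapped ground states satisfy
\begin{equation}\label{conj}
\lim_{L\to\infty}\gamma=\log\mathcal D,\qquad
\lim_{L\to\infty}J=\frac\pi3\,c_- .
\end{equation}
Here $\mathcal D$ is the total quantum dimension of the anyons and $c_-$ is the chiral central charge. For a Fock state of the self-dual CAR-Algebra with Chern number $\nu$ the expected values are $\mathcal D=1$ and $c_-=\nu/2$. For the spin liquids obtained by gauging its fermion parity they are $\mathcal D=2$ and $c_-=\nu/2$ \cite{Kitaev}. We will prove (\ref{conj}) for both families and determine the rate of convergence.

Our strategy comes from the proof of twisted duality by Baumg\"artel, Jurke and Lled\'o \cite{BJL}. A Fock state and a region define two projections $P$ and $Q$. The Halmos decomposition \cite{Halmos} separates a part on which they commute from a part in generic position, and on the latter the modular operator is an explicit function of the pair. In our problem the first part drops out, and on the second the singular logarithm always comes multiplied by $[Q,P]$. We write this product as an integral of uniformly bounded rational functions of the pair. Those whose poles stay away from the spectrum are local on the scale $L$. The others need not be local. They have bounded degree, however, and so they can be controlled by counting ranks at the points where three regions meet.

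Neither formula in (\ref{conj}) holds for all gapped states. Spurious values of $\gamma$ were found by Bravyi (see \cite{ZH}, and \cite{KLLRS} for the inequality that survives), and spurious values of $J$ by Gass and Levin \cite{GL}. The general arguments in \cite{KSKA} assume a Markov property, namely that conditional mutual informations vanish as in the axioms of \cite{SKK}. With finitely many states per site the exact property is incompatible with $J\ne0$ \cite{LLMS}, and approximate versions are studied in \cite{Yang}. This leaves the question whether the standard chiral lattice states are approximately Markov and free of spurious terms. For the lowest Landau level and smooth regions the entropy expansion is known \cite{CE}, but we know of no corresponding theorem for general quasi-free states. For the honeycomb model, Yao and Qi \cite{YQ} isolated the contribution $\log2$ of the gauge field, which reduces the computation of $\gamma$ to the same question.

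The closest earlier work is that of Fan, Zhang and Gu \cite{FZG}, and the value of $\lim J$ for gapped free fermions is due to them. They evaluate the analogue of $J$ for powers of the restricted covariance and then sum the series of the logarithm. Related computations appear in \cite{GL2,Zang}. To our knowledge these derivations contain no estimate that permits exchanging the series with the limit $L\to\infty$. The issue is a real one: we show that the corresponding exchange for the entropy gives a wrong answer in dimension $d\ge4$, and that the convergence in the plane need not be exponential even when all correlations have finite range. Our results also allow a mobility gap in place of a spectral gap.

In Section~\ref{basic} we fix the class of states, and in Section~\ref{halmos} we express entropies and modular commutators through pairs of projections. Section~\ref{local} contains the locality estimate. The entropies are treated in Section~\ref{entropy} (Theorem~\ref{ThmS}). For the modular commutator we first consider a half-plane, in Section~\ref{half}, and then bounded regions, in Section~\ref{general} (Theorem~\ref{ThmJ}). In Section~\ref{series} we compare with the power series approach and show that the exponents are optimal. The last section deals with the honeycomb model (Theorem~\ref{ThmK}).

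\section{Fock states of the lattice CAR-Algebra}\label{basic}

The standard facts used in this section can be found in \cite{Araki}. Let $\Lambda$ be a countable set of Majorana modes. Each mode has a position in $\R^d$, $d\ge2$, which we denote by the same letter. We assume that every position carries an even number of modes and that the number of modes per unit cube is bounded. Put $\mathfrak h:=\ell^2(\Lambda)$, with standard basis $e_x$, and let $\Gamma$ be complex conjugation. The algebra $\mathrm{CAR}(\mathfrak h,\Gamma)$ has generators $a(f)$, antilinear in $f$, with
\[
a(f)^*=a(\Gamma f),\qquad \{a(f),a(h)^*\}=\langle f,h\rangle .
\]
A {\it basis projection} is an orthoprojection $P$ with $\Gamma P\Gamma=P^\perp:=1-P$. It determines a pure quasi-free state by $\omega(a(f)^*a(h))=\langle h,Pf\rangle$, and we denote the GNS vector by $\Omega$. Thus $P$ describes the filled modes, and our $P$ is the $P^\perp$ of \cite{BJL}.

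\begin{defi}
A bounded operator $T$ on $\mathfrak h$ is {\em localized} if there is $\mu\ge0$ such that
\begin{equation}\label{loc}
\sup_{x,y}\,(1+|x|)^{-\mu}(1+|x-y|)^{k}\,|T_{xy}|<\infty\qquad\mbox{for all }k .
\end{equation}
\end{defi}

From now on $P$ is a localized basis projection. The constants implicit in $\lesssim$ and $O(\cdot)$ depend on the state only through $\mu$, the suprema (\ref{loc}) and the density bound.

\begin{rem}\label{examples}
(i) The ground state of a bounded finite range quadratic Hamiltonian with a spectral gap satisfies (\ref{loc}) with $\mu=0$, by the Combes--Thomas estimate. Pairing terms are allowed.

(ii) The factor $(1+|x|)^{-\mu}$ accommodates a mobility gap, as in \cite{EGS}. Suppose that $P$ is random and that $\mathbb E|P_{xy}|$ decays faster than any power of $|x-y|$ (cf.~\cite{AG}). Then $\sum_{x,y}(1+|x|)^{-d-1}(1+|x-y|)^k|P_{xy}|$ has finite expectation, so (\ref{loc}) holds almost surely.

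(iii) A charge conserving state with Fermi projection $p$ corresponds, after an on-site change of basis, to $P=p\oplus(1-\bar p)$.
\end{rem}

For $Z\subset\R^d$ let $Q_Z$ be multiplication by the indicator function of $Z$. If $Z$ is bounded, the modes in $Z$ generate a full matrix algebra $\mathcal A_Z$, and $\rho_Z\in\mathcal A_Z$ denotes the density matrix of $\omega$. We put $K_Z:=-\log\rho_Z$ on the support of $\rho_Z$ and $K_Z:=0$ on its kernel. The latter choice has no effect on $K_Z\Omega$, and hence none on $J$. As usual for a pure state, we set $S_{Z^c}:=S_Z$. Besides (\ref{gamma}) and (\ref{J}) we consider the conditional mutual information
\[
I(A:C|B):=S_{AB}+S_{BC}-S_B-S_{ABC}.
\]

\section{The Halmos decomposition and the modular Hamiltonian}\label{halmos}

The relative position of $P$ and $Q_Z$ is described by the two operators
\[
c_Z:=2(P-Q_Z)^2-1,\qquad E_Z:=[Q_Z,P]=-E_Z^* .
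\]
We omit the index when the region is fixed.

\begin{lem}\label{alg}
The operator $c$ is a self-adjoint contraction commuting with $P$ and $Q$, and
\[
cP=P-2PQP,\quad cQ=Q-2QPQ,\quad c^2=1+4E^2,\quad PE=EP^\perp,\quad QE=EQ^\perp .
\]
Moreover $c_{Z^c}=-c_Z$ and $E_{Z^c}=-E_Z$.
\end{lem}
\begin{proof}
With the unitary $U:=(2Q-1)(2P-1)$ we have $c=-(U+U^*)/2$ and $E=(U-U^*)/4$. Both $2P-1$ and $2Q-1$ conjugate $U$ into $U^*$, and passing to $Z^c$ changes the sign of $U$. The formulas for $cP$ and $cQ$ follow by multiplying out.
\end{proof}

The Halmos decomposition of the pair is therefore $\mathfrak h=\mathfrak h_0\oplus\mathfrak h_1$, with $\mathfrak h_0=\ker E=\ker(1-c^2)$. On $P\mathfrak h_1$ the operator $(1+c)(1-c)^{-1}$ maps $PQp$ to $PQ^\perp p$, so it is the one-particle modular operator found in \cite[Section~4]{BJL}. Accordingly we define
\[
\kappa(t):=\log\frac{1+t}{1-t}\quad(|t|<1),\qquad \kappa(\pm1):=0,\qquad s(t):=\frac12\int_t^1\kappa .
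\]
The even function $s$ is the entropy of the distribution $(\frac{1-t}2,\frac{1+t}2)$. For disjoint bounded $A,B,C$ we write $X:=AB$, $Y:=BC$ and
\[
\Phi(f,g):=\Tr\big(P\,[f(c_X)Q_X,\,g(c_Y)Q_Y]\big).
\]
Finally, $\widehat m:=PmP$ denotes the compression of a multiplication operator $m$.

\begin{pro}\label{onepart}
We have $S_Z=\frac14\Tr s(c_Z)$ and $J=\frac i2\Phi(\kappa,\kappa)$. For all $f,g$,
\begin{align}
\Phi(f,g)&=\Tr\big(f(c_X)\,[\widehat Q_B,g(c_Y)]\big)\label{Phi1}\\
&=-\Tr\big(P\,[f(c_X)E_X,\,g(c_Y)E_Y]\big).\label{Phi2}
\end{align}
\end{pro}
\begin{proof}
Let $Z$ be bounded. Since $\Gamma c\Gamma=-c$ and $\dim Q\mathfrak h$ is even, $Q\mathfrak h$ has an orthonormal basis $\{f_j,\Gamma f_j\}$ with $QPf_j=\lambda_jf_j$. In terms of $n_j:=a(f_j)^*a(f_j)$,
\[
\rho_Z=\prod_j\big(\lambda_jn_j+(1-\lambda_j)(1-n_j)\big).
\]
Hence $S_Z=\frac12\Tr(s(c)Q)$. The operator $s(c)$ vanishes on $\mathfrak h_0$. On $\mathfrak h_1$ the unitary part of the polar decomposition of $E$ commutes with $c$ and exchanges $Q$ and $Q^\perp$. This gives the formula for $S_Z$.

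The factors of $\rho_Z$ with $f_j\in\mathfrak h_0$ are projections that fix $\Omega$, and the other factors are invertible. With $b(k):=\frac12\sum_{x,y}k_{xy}\,a(e_x)^*a(e_y)$ we obtain
\begin{equation}\label{KOmega}
K_Z\Omega=\big(b(k_Z)+\mathrm{const}\big)\Omega,\qquad k_Z:=\kappa(c_Z)Q_Z,
\end{equation}
where the constant is real. Finite antisymmetric matrices satisfy $[b(k),b(k')]=b([k,k'])$ and $\omega(b(k))=\frac12\Tr Pk$. This gives the formula for $J$.

Eq.~(\ref{Phi1}) follows from $Q_XQ_Y=Q_B$ and Lemma~\ref{alg}. For any operators $k,k'$ one has
\begin{equation}\label{curv}
[PkP,Pk'P]=P[k,k']P+P\big[[k,P],[k',P]\big].
\end{equation}
If $k,k'$ have finite rank, the left side is traceless, and (\ref{Phi2}) follows.
\end{proof}

\subsection{Resolution of the logarithm}

For $0<\eta\le\pi/2$ and $|t|\le1$ put
\[
f_\eta(t):=\frac{2t\sin\eta}{1-t^2\cos^2\eta},\qquad s_\eta(t):=\frac12\int_t^1f_\eta .
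\]
Then $\kappa=\int_0^{\pi/2}f_\eta\,d\eta$ on $(-1,1)$ and $s=\int_0^{\pi/2}s_\eta\,d\eta$. By (\ref{Phi2}) the values of $f$ and $g$ at $\pm1$ do not enter $\Phi(f,g)$. Therefore
\begin{equation}\label{resol}
S_Z=\frac14\int_0^{\pi/2}\Tr s_\eta(c_Z)\,d\eta,\qquad
J=\frac i2\int_0^{\pi/2}\!\!\int_0^{\pi/2}\Phi(f_\eta,f_{\eta'})\,d\eta\,d\eta' .
\end{equation}
We denote the mean value by $\langle\phi\rangle:=\frac12\int_{-1}^1\phi$.

\begin{lem}\label{feta}
\begin{itemize}
\item[(i)] $\|f_\eta(c)\|\le2/\sin\eta$, $\;\|f_\eta(c)E\|\le\frac12$ and $\langle f_\eta^2\rangle\le2$.
\item[(ii)] $f_\eta(c)=2\sin\eta\;c\,(\sin^2\eta-4\cos^2\eta\,E^2)^{-1}$ and, for $\eta<\pi/2$, $s_\eta(c)=\sigma_\eta(|E|)$ with
\[
\sigma_\eta(u):=\frac{\sin\eta}{2\cos^2\eta}\log(1+4u^2\cot^2\eta).
\]
For $u\ge0$ we have $\sigma_\eta(u)\le2u^2/\sin\eta$ and $0\le\sigma_\eta'(u)\le1/\cos\eta$.
\item[(iii)] Let $\phi$ be $f_\eta$ or $s_\eta$. On $[-1,1]$ it is within $O(\eta^{-1}e^{-N\eta})$ of a polynomial of degree at most $N$. For self-adjoint contractions, $\|\phi(c)-\phi(c')\|\lesssim\eta^{-3}\|c-c'\|$.
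\end{itemize}
\end{lem}
\begin{proof}
The denominator of $f_\eta$ equals $(1-t^2)+t^2\sin^2\eta$. It is at least $\sin^2\eta$ and at least $2|t|\sin\eta\sqrt{1-t^2}$. Since $|E|=\frac12\sqrt{1-c^2}$, the norm bounds follow. Further,
$\langle f_\eta^2\rangle\le\int_0^14t\sin^2\eta\,(1-t^2\cos^2\eta)^{-2}dt=2$. Part (ii) is a direct computation from $c^2=1+4E^2$.

For (iii) put $q:=\cos\eta/(1+\sin\eta)\le e^{-\eta}$. The Poisson kernel gives
\[
f_\eta(\cos\tau)=2\cos\tau\Big(1+2\sum_{n\ge1}q^{2n}\cos2n\tau\Big).
\]
We truncate this series, and integrate it in the case of $s_\eta$. Finally, the Taylor coefficients $a_n$, $n\ge1$, of $\phi$ at $0$ have a common sign, so $\sum n|a_n|=|\phi'(1)|\lesssim\eta^{-3}$.
\end{proof}

\section{Pairs of projections at large scales}\label{local}

Let $L$ be large. We fix $R\ge2$ such that all bounded regions under consideration lie in the ball $|x|\le RL$. We also fix $0<\delta<1/10$ and put
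\[
r:=L^\delta,\qquad \eta_0:=L^{-1+3\delta}.
\]
A quantity is {\it negligible} if it is $O(L^{-k})$ for every $k$, uniformly in the modes and the parameters $\eta,\eta'$ involved. The symbol $\approx$ means that the difference is negligible. For operators it always refers to the {\it trace norm}. This relation survives multiplication by operators whose norm is polynomially bounded in $L$.

By a {\it word} we mean a product of at most $20$ factors of the following kinds:
\begin{itemize}
\item[(a)] the projection $P$;
\item[(b)] multiplication by a function of modulus at most $1$;
\item[(c)] $f_\eta(c_Z)$ or $s_\eta(c_Z)$, where $\eta\ge\eta_0$ and $Z$ is any region.
\end{itemize}
The {\it small ball} and the {\it large ball} about $z$ have radii $20r$ and $40L^{1-\delta}$, respectively. Both radii are $o(L)$. The next lemma uses the polynomial approximation method of \cite{DMS}.

\begin{lem}\label{locality}
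\begin{itemize}
\item[(i)] Let $W$ be a word and $|z|\le2RL$. The vector $We_z$ changes negligibly if the functions and regions in $W$ are altered outside the large ball about $z$. If $W$ has no factor (c), the small ball suffices.
\item[(ii)] If $W$ has a factor (b) supported in $|x|\le RL$, then $WQ_{\{|z|>2RL\}}\approx0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $P'$ be obtained from $P$ by deleting the entries with $|x-y|>r$ and $\min(|x|,|y|)\le3RL$. By (\ref{loc}) the sum of their moduli is negligible. Put $c_Z':=\lambda\,(2(P'-Q_Z)^2-1)$, where $\lambda\approx1$ is chosen independently of $Z$ so that all $c_Z'$ are contractions. In $W$ replace $P$ by $P'$ and $c_Z$ by $c_Z'$. Then replace $f_\eta$ and $s_\eta$ by their approximating polynomials of degree at most $N=L^{1-2\delta}$. Since $N\eta\ge L^\delta$, Lemma~\ref{feta}~(iii) shows that $W$ changes negligibly in operator norm.

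Inside $|x|\le3RL$ a new factor (a) enlarges supports by at most $r$, and a new factor (c) by at most $2Nr=2L^{1-\delta}$. The new product applied to $e_z$ therefore depends only on the data in the ball.

(ii) Write $W=W_1mW_2$, where $m$ is the factor in question, and let $Q':=Q_{\{|z|>2RL\}}$. Then $\|mW_2Q'\|_1\le\sum_{|x|\le RL}\|Q'W_2^*e_x\|$. By (i) we may replace $Q'$ by $0$ in each term.
\end{proof}

We will use the lemma together with $\|T\|_1\le\sum_z\|Te_z\|$. Thus, for linear combinations of words as in (ii), a relation $T\approx T'$ need only be tested on the vectors $e_z$ with $|z|\le2RL$.

\section{The topological entanglement entropy}\label{entropy}

Take a finite arrangement of hyperplanes in $\R^d$ and distribute its cells among four sets, three of which are bounded. Points of the hyperplanes go with any adjacent cell, and empty sets are allowed. In this section $A,B,C,D$ are the dilates by $L$ of these four sets. Any one of them may be the unbounded one.

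Let $\mathcal T$ be the set of modes whose small ball meets at least three of the four regions. Such a ball meets a bounded region and two non-parallel hyperplanes. Hence
\begin{equation}\label{triple}
|\mathcal T|\lesssim r^2L^{d-2}.
\end{equation}

\begin{teo}\label{ThmS} (Entropies)
Let $P$ be a localized basis projection and let $\varepsilon>0$.
\begin{itemize}
\item[(i)] If the closures of $A,B,C,D$ have no common point, then $|\gamma|\lesssim L^{d-4+\varepsilon}$.
\item[(ii)] If the closures of $A$ and $C$ are disjoint, then $I(A:C|B)\lesssim L^{d-4+\varepsilon}$.
\end{itemize}
\end{teo}
\begin{proof}
Write either quantity as $\sum_Z\epsilon_ZS_Z$, with $\epsilon_Z=\pm1$. By (\ref{resol}) it equals $\frac14\int_0^{\pi/2}\Sigma(\eta)\,d\eta$, where $\Sigma(\eta):=\sum_Z\epsilon_Z\Tr s_\eta(c_Z)$.

Let first $\eta\ge\eta_0$. The modes with $|z|>2RL$ contribute negligibly to the traces, by Lemma~\ref{locality}~(ii) and $0\le s_\eta(c)\le2E^*E/\sin\eta$. Consider one of the remaining modes $z$. By compactness its large ball misses one of the four regions, and in case (ii) it misses $A$ or $C$. By Lemma~\ref{locality}~(i) we may compute $\sum_Z\epsilon_Zs_\eta(c_Z)e_z$ as if that region were empty. But $s_\eta(c_\emptyset)=0$ and $s_\eta(c_{Z^c})=s_\eta(c_Z)$, so the sum then vanishes identically. Thus $\Sigma(\eta)\approx0$.

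Now let $\eta<\eta_0$. Let $E_Z'\approx E_Z$ be obtained by deleting the entries with $|x-y|>r$, and let $E_Z''$ be obtained from $E_Z'$ by deleting the rows and columns in $\mathcal T$. Both operators have finite rank and norm at most $1$, and $\mathrm{rank}\,(E_Z'-E_Z'')\le2|\mathcal T|$. We use two standard facts on singular values. The $\ell^1$-distance of the sequences belonging to two operators is at most the trace norm of their difference. A perturbation of rank $n$ gives sequences that interlace with a shift by $n$ places. Since $\sigma_\eta$ is increasing with derivative at most $2$, it follows that
\begin{equation}\label{rankS}
\big|\Tr\sigma_\eta(|E_Z|)-\Tr\sigma_\eta(|E_Z''|)\big|\le2|\mathcal T|\,\sigma_\eta(1)+2\|E_Z-E_Z'\|_1 .
\end{equation}

The operator $E_Z$ is the sum of the terms $Q_{Z_1}PQ_{Z_2}-Q_{Z_2}PQ_{Z_1}$ over the pairs of regions $Z_1,Z_2\in\{A,B,C,D\}$ with $Z_1\subset Z$ and $Z_2\subset Z^c$. A mode outside $\mathcal T$ is within distance $r$ of at most one region other than its own. After the deletions, the terms belonging to different unordered pairs therefore act on mutually orthogonal subspaces. So $\Tr\sigma_\eta(|E_Z''|)$ is a sum, over the pairs separated by $Z$, of numbers that depend only on the pair.

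In case (i) every pair is separated by two sets with $\epsilon_Z=1$ and two with $\epsilon_Z=-1$. In case (ii) the signs cancel for every pair except $\{A,C\}$, whose term has been deleted completely. Hence $\sum_Z\epsilon_Z\Tr\sigma_\eta(|E_Z''|)=0$.

Finally, $\sigma_\eta(1)\lesssim\eta\log(1/\eta)$. From (\ref{triple}) and (\ref{rankS}) we get
\[
\int_0^{\eta_0}|\Sigma(\eta)|\,d\eta\lesssim r^2L^{d-2}\eta_0^2\log L=L^{d-4+8\delta}\log L .
\]
It remains to choose $\delta<\varepsilon/8$.
\end{proof}

\begin{rem}
Part (i) covers the partition of Kitaev and Preskill. Part (ii) covers the annulus of Levin and Wen. With $A$ unbounded it also covers the two axioms of \cite{SKK}. In the plane all of these hold up to $O(L^{-2+\varepsilon})$, whatever the Chern number. Note that $B$ is not required to surround $A$ or $C$.
\end{rem}

\section{The modular commutator. The half-plane case}\label{half}

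In this section and the next $d=2$. We begin with an exact formula for a straight boundary. It is a version of the quantization of edge currents (cf.~\cite{EG} and \cite[Appendix~C]{Kitaev}), and we include a proof under our hypothesis (\ref{loc}).

Consider the double cones $\mathcal C_1:=\{|z_1|\le|z_2|/4\}$ and $\mathcal C_2:=\{|z_1|\ge|z_2|/2\}$. The complement of $\mathcal C_j$ has two components, distinguished by the sign of $z_j$. A {\it $j$-switch} is a bounded function that is constant on each component outside a bounded set. Its {\it jump} is its value for $z_j>0$ minus its value for $z_j<0$.

Call an operator {\it confined} to $\mathcal C_j$ if (\ref{loc}) holds with $|x-y|+\dist(x,\mathcal C_j)$ in place of $|x-y|$. By the triangle inequality the localized operators form a $*$-algebra, in which those confined to $\mathcal C_j$ form an ideal. This ideal contains $[m,T]$ for every $j$-switch $m$ and every localized $T$. An operator confined to both cones has absolutely summable entries and is thus of trace class. By (\ref{curv}),
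\begin{equation}\label{curv2}
[\widehat m,\widehat n]=P\big[[m,P],[n,P]\big],
\end{equation}
so this operator is of trace class for a $1$-switch $m$ and a $2$-switch $n$. The {\it Chern number} is
\[
\nu:=2\pi i\,\Tr\big[\widehat Q_{\{z_1\ge0\}},\widehat Q_{\{z_2\ge0\}}\big]
\]
(see \cite{ASS,EGS,Kitaev}).

\begin{pro}\label{current}
Let $m$ be a $1$-switch and $n$ a $2$-switch, with jumps $m_*$ and $n_*$.
\begin{itemize}
\item[(i)] $\Tr[\widehat m,\widehat n]=m_*n_*\,\nu/(2\pi i)$.
\item[(ii)] If $m=Q_H$ for a region $H$ and $\phi$ is continuous on $[-1,1]$, then
\[
\Tr\big(\phi(c_H)[\widehat m,\widehat n]\big)=\langle\phi\rangle\,\Tr[\widehat m,\widehat n].
\]
\end{itemize}
\end{pro}
\begin{proof}
(i) The trace is bilinear and vanishes if $m$ or $n$ is constant. It suffices to show that it also vanishes if both limiting values of $m$, or both of $n$, are zero. We treat $m$, the other case being the same. Then $m$ itself is confined to $\mathcal C_1$, while $PnP^\perp$ and $P^\perp nP$ are confined to $\mathcal C_2$. Hence both terms of $[\widehat m,\widehat n]=PnP^\perp mP-PmP^\perp nP$ are of trace class, and the trace equals $\sum_zm(z)[P,n]_{zz}=0$.

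(ii) Let $\psi$ be a polynomial with $\psi(\pm1)=0$, and put $W:=\psi(c_H)P$. It contains the factor $1-c_H^2=-4E_H^2$, so it is confined to $\mathcal C_1$. Therefore $[n,W]$ is confined to both cones, and its diagonal is zero. Using $W=PWP$ and $c_HP=P-2\widehat m$ we find
\[
0=\Tr[n,W]=\Tr[\widehat n,W]=2\Tr\big(\psi'(c_H)[\widehat m,\widehat n]\big).
\]
The derivatives $\psi'$ exhaust the polynomials of mean zero. This proves (ii) for polynomials, and the general case follows by uniform approximation.
\end{proof}

\section{The modular commutator. The general case}\label{general}

We work with the partition
\begin{equation}\label{square}
A=[-L,0)\times[0,L),\quad B=[-L,L)\times[-L,0),\quad C=[0,L)\times[0,L),
\end{equation}
and denote the exterior of the square by $D$. Points on the dividing lines may equally well be given to any adjacent region. Other shapes are discussed in Remark~\ref{shapes}.

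Call an operator $T$ {\it thin} if $T\approx T'$ with $\mathrm{rank}\,T'\lesssim r^2$. Finite sums of thin operators are thin, and so are their products with polynomially bounded operators. A thin operator satisfies $\|T\|_1\lesssim r^2\|T\|$, up to a negligible term.

\begin{lem}\label{bothsmall}
If $\eta,\eta'\ge L^{-5}$, then $|\Phi(f_\eta,f_{\eta'})|\lesssim r^2$.
\end{lem}
\begin{proof}
The operators $c_ZE_Z$ and $E_Z^2$ commute with each other, are unchanged by $Z\mapsto Z^c$ and vanish for $Z=\emptyset$. Let $W_X$ be one of them for $Z=X$, and $W_Y$ one of them for $Z=Y$. If $z\notin\mathcal T$, its small ball meets at most two regions, say $Z_1$ and $Z_2$. On this ball each of $X$ and $Y$ agrees with one of $\emptyset$, $\R^2$, $Z_1$, $Z_1^c$. Lemma~\ref{locality} then gives $[W_X,W_Y]e_z\approx0$. By (\ref{triple}), $[W_X,W_Y]$ is thin.

Now expand $[f_\eta(c_X)E_X,f_{\eta'}(c_Y)E_Y]$ by means of Lemma~\ref{feta}~(ii), the Leibniz rule and $[T^{-1},T']=-T^{-1}[T,T']T^{-1}$. Each term is one of the commutators $[W_X,W_Y]$ multiplied by polynomially bounded operators. The whole commutator is therefore thin. Its norm is at most $\frac12$ by Lemma~\ref{feta}~(i), and (\ref{Phi2}) gives the claim.
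\end{proof}

Put
\[
\mathcal E(\eta,\eta'):=\Big|\Phi(f_\eta,f_{\eta'})-\frac\nu{\pi i}\langle f_\eta f_{\eta'}\rangle\Big| .
\]

\begin{pro}\label{main}
Let $\eta\ge L^{-5}$ and $\eta'\ge\eta_0$. Then $\mathcal E(\eta,\eta')\lesssim r^5/(L\eta')$. If also $\eta\ge\eta_0$, then $\mathcal E(\eta,\eta')$ is negligible. The same bounds hold for $\mathcal E(\eta',\eta)$.
\end{pro}
\begin{proof}
Write $F:=f_\eta(c_X)$, $G:=f_{\eta'}(c_Y)$ and $\phi:=f_\eta f_{\eta'}$. Note that $G$ is a factor of kind (c), whereas $F$ need not be. We have $\|F\|\lesssim L^5$.

{\it Step 1: passage to a current.} Let $\chi$ be the function of $z_1-z_2$ that equals $0$ below $-5L/8$, equals $1$ above $-3L/8$ and is affine in between. We claim that
\begin{equation}\label{key}
[\widehat Q_B,G]\approx[\widehat Q_X,G]\,\chi .
\end{equation}
We test this on $e_z$, recalling that $G$ commutes with $P$ and $\widehat Q_Y$.

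The common boundary of $A$ and $D$ lies in $\{z_1-z_2\le-L\}$. So if $\chi(z)\ne0$, the large ball about $z$ misses $A$ or $D$. On the ball we then have $Q_B=Q_X$ or $Q_B=Q_X+Q_Y-1$, and in both cases $[\widehat Q_B,G]e_z\approx[\widehat Q_X,G]e_z$.

The common boundary of $B$ and $C$ lies in $\{z_1-z_2\ge0\}$. So if $\chi(z)\ne1$, the ball misses $B$ or $C$. On the ball we then have $Q_B=0$ or $Q_B=Q_Y$, and in both cases $[\widehat Q_B,G]e_z\approx0$.

If $0<\chi(z)<1$, both statements apply and both sides of (\ref{key}) are negligible on $e_z$. This proves (\ref{key}).

The finite rank operator $\widehat Q_X$ commutes with $F$. With $M:=[\chi,P]$, Eqs.~(\ref{Phi1}), (\ref{key}) and (\ref{curv2}) therefore give
\begin{equation}\label{step1}
\Phi(f_\eta,f_{\eta'})\approx\Tr\big(F[\widehat Q_X,G]\widehat\chi\big)
=\Tr\big(FG[\widehat\chi,\widehat Q_X]\big)=\Tr\big(FGP[M,E_X]\big).
\end{equation}

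{\it Step 2: splitting of the current.} The strip $\mathcal S$ in which $\chi$ varies meets $\partial X$ in two vertical segments of length $L/4$, with midpoints $o_1=(-L,-L/2)$ and $o_2=(0,L/2)$. Put $H_1:=\{z_1\ge-L\}$ and $H_2:=\{z_1<0\}$. In the open disc of radius $L/2$ about $o_1$ we have $X=Y=H_1$, and in the one about $o_2$ we have $X=Y^c=H_2$. Let $M_j$ be the compression of $M$ to the disc of radius $L/4$ about $o_j$. Then
\begin{equation}\label{split}
[M,E_X]\approx[M_1+M_2,E_X],\qquad [M,E_{H_j}]\approx[M_j,E_{H_j}].
\end{equation}

To see this, use $\|TT'\|_1\le\sum_z\|Te_z\|\,\|T'^*e_z\|$. For $z$ within $L/5$ of $o_j$ we have $(M-M_j)e_z\approx0$. For all $z$ we have $\|M_je_z\|\le\|Me_z\|$ and, for every $k$,
\[
\|Me_z\|\,\|E_Ze_z\|\lesssim(1+|z|)^{2\mu}\big(1+\dist(z,\mathcal S)+\dist(z,\partial Z)\big)^{-k}.
\]
The sum of the two distances is $\gtrsim L+|z|$ outside the relevant discs of radius $L/5$ (both discs for $Z=X$, the $j$-th for $Z=H_j$). This settles the products with $M$ on the left, and the other products are their adjoints.

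Since $f_{\eta'}$ is odd, Lemmas~\ref{alg} and \ref{locality} show that
\[
GP[M_j,E_X]\approx(-1)^{j-1}f_{\eta'}(c_X)P[M_j,E_X].
\]
Define $I_j(Z):=\Tr(\phi(c_Z)P[M_j,E_Z])$. Then (\ref{step1}) and (\ref{split}) yield
\[
\Phi(f_\eta,f_{\eta'})\approx I_1(X)-I_2(X).
\]
The function $\chi$ is a $2$-switch with jump $-1$, and $Q_{H_j}$ is a $1$-switch with jump $(-1)^{j-1}$. So (\ref{split}) and Proposition~\ref{current} give
\[
I_1(H_1)-I_2(H_2)\approx\frac\nu{\pi i}\langle\phi\rangle .
\]
If $\eta\ge\eta_0$, then $I_j(X)\approx I_j(H_j)$ by Lemma~\ref{locality}, and $\mathcal E(\eta,\eta')$ is negligible.

{\it Step 3: comparison by rank.} In general put $\Psi_Z:=\phi(c_Z)E_Z$. By Lemma~\ref{feta}~(i), $\|\Psi_Z\|\le1/\sin\eta'$. Cyclicity and $PE=EP^\perp$ give
\[
I_j(Z)=\Tr\big(\Psi_Z(2P-1)M_j\big)\approx\Tr\big(\vartheta\Psi_Z\vartheta\,(2P-1)M_j\big),
\]
where $\vartheta$ is the indicator function of the disc of radius $L/3$ about $o_j$. Since $\chi$ has Lipschitz constant $O(1/L)$, the Schur test gives $\|M_j\|\lesssim r^3/L$.

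By Lemma~\ref{locality}, $(\vartheta E_X-E_{H_j}\vartheta)e_z\approx0$ unless the small ball about $z$ meets both the boundary of this disc and the line $\partial H_j$. Hence $\vartheta E_X-E_{H_j}\vartheta$ is thin. For pairs $(T,T')$ of polynomially bounded operators, thinness of $\vartheta T-T'\vartheta$ passes to sums and products. It also passes to polynomially bounded inverses, because
\[
\vartheta T^{-1}-T'^{-1}\vartheta=-T'^{-1}(\vartheta T-T'\vartheta)T^{-1}.
\]
By Lemma~\ref{feta}~(ii) and $c^2=1+4E^2$, the operator $\Psi_Z$ is built from $E_Z$ alone by a fixed number of such operations. Thus $\vartheta(\Psi_X-\Psi_{H_j})\vartheta$ is thin, and
\[
|I_j(X)-I_j(H_j)|\lesssim r^2\cdot\frac1{\eta'}\cdot\frac{r^3}L .
\]

The reflection $z_1\mapsto-z_1$ exchanges $X$ and $Y$ and changes the sign of $\nu$, while $\Phi$ changes sign when $(X,f)$ and $(Y,g)$ are exchanged. This gives the statement on $\mathcal E(\eta',\eta)$.
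\end{proof}

\begin{teo}\label{ThmJ} (Modular commutator)
Let $P$ be a localized basis projection in the plane with Chern number $\nu$, and let $\varepsilon>0$. For the partition (\ref{square}),
\[
\Big|J-\frac\pi6\,\nu\Big|\lesssim L^{-2+\varepsilon}.
\]
\end{teo}
\begin{proof}
Since $\langle\kappa^2\rangle=\pi^2/3$, Eq.~(\ref{resol}) gives $|J-\pi\nu/6|\le\frac12\iint\mathcal E\,d\eta\,d\eta'$. We divide the domain into four parts.
\begin{itemize}
\item The rank of $E_X$ is $O(L^2)$, so $\mathcal E\lesssim L^2$ by (\ref{Phi2}) and Lemma~\ref{feta}~(i). The part with $\min(\eta,\eta')<L^{-5}$ therefore contributes $O(L^{-3})$.
\item The part with both variables in $[L^{-5},\eta_0]$ contributes $O(r^2\eta_0^2)$, by Lemmas~\ref{bothsmall} and \ref{feta}~(i).
\item The part with one variable in $[L^{-5},\eta_0]$ and the other above $\eta_0$ contributes $O(\eta_0r^5L^{-1}\log L)$, by Proposition~\ref{main}.
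\item The remaining part is negligible, by the same proposition.
\end{itemize}
The total is $O(L^{-2+8\delta}\log L)$, and we choose $\delta<\varepsilon/8$.
\end{proof}

\begin{rem}\label{shapes}
Let $\psi$ be a bi-Lipschitz map of the plane that fixes $0$ and all points outside a bounded set. Moving the modes by $x\mapsto L\psi(x/L)$ preserves our hypotheses uniformly in $L$, and it preserves $\nu$ by Proposition~\ref{current}~(i). Theorems~\ref{ThmS} and \ref{ThmJ} therefore hold for the correspondingly deformed partitions, for example for a round disc cut into three sectors.
\end{rem}

The same estimates give the formula for the Hall conductance proposed in \cite{FSV} (see also \cite{FZG}), with the same error term.

\begin{cor}
For a charge conserving state with localized Fermi projection $p$, let $N_Y$ be the particle number in $Y=BC$. Then
\[
\frac i2\,\omega([K_{AB},N_Y^2])=\frac{\nu(p)}{2\pi}+O(L^{-2+\varepsilon}).
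\]
\end{cor}
\begin{proof}
The estimates for $\Phi$ did not involve $\Gamma$, so they apply with $p$ in place of $P$. With $p_Y:=Q_YpQ_Y$ we have $\omega(N_Y^2)=(\Tr p_Y)^2+\Tr(p_Y-p_Y^2)$. By (\ref{KOmega}), $i\omega([K_X,N_Y^2])$ is the derivative of this expression in the direction $i[p,k_X]$. Since $\Tr(Q_Y[p,k_X])=\Tr(Q_B[p_X,k_X])=0$, the derivative equals $\frac i2\Phi(\kappa,f_{\pi/2})$. Integrate $\mathcal E(\eta,\pi/2)$ as in the preceding proof and use $\langle\kappa f_{\pi/2}\rangle=2$.
\end{proof}

\section{Relation to the power series approach}\label{series}

Suppose that $\kappa$ is replaced by a fixed odd polynomial. Then Steps 1 and 2 above give $\Phi(f,g)\approx\frac\nu{\pi i}\langle fg\rangle$, a formula of the type obtained in \cite{FZG}. Similarly, suppose that $s$ is replaced by a fixed even polynomial vanishing at $\pm1$. Then $\gamma$ and $I(A:C|B)$ become negligible in every dimension. The following result shows that neither error estimate survives the summation of the series.

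\begin{pro}\label{sharp}
\begin{itemize}
\item[(i)] For every $d\ge2$ there is a translation invariant basis projection of finite range over $\Z^d$ such that three cubes $A,B,C$ of integer side $L$, placed in a row, satisfy
\[
\gamma=I(A:C|B)=\frac{11\,\zeta(3)}{36}\,L^{d-4}\,\big(1+O(L^{-1})\big).
\]
\item[(ii)] Let $d=2$ and consider the partition (\ref{square}). For all large $L$ there are a basis projection with $\gamma\gtrsim L^{-2}$ and one with $J\gtrsim L^{-2}$. Both have $\nu=0$, and their range and density are bounded independently of $L$.
\end{itemize}
\end{pro}
\begin{proof}
The examples are constructed in the appendix.
\end{proof}

\begin{rem}
These states are ground states of the gapped finite range Hamiltonians with one-particle operator $1-2P$. Hence the exponents in Theorems~\ref{ThmS} and \ref{ThmJ} cannot be improved, even for a spectral gap. The asymptotic Markov property holds for all localized Fock states if and only if $d\le3$. In dimension four a spurious constant can remain, and in higher dimensions $I(A:C|B)$ can diverge.
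\end{rem}

\section{Kitaev's honeycomb model}\label{honey}

We finally pass to interacting spin systems. Draw the honeycomb lattice as a brick wall with vertex set $\Z^2$. Every vertex $v$ carries one Majorana mode for each of its three edges, together with an odd number of matter modes. For an edge $e$ let $u_e$ be the product of its two modes, and for a vertex $v$ let $U_v$ be the product of all its modes. Both are normalized to be self-adjoint unitaries. They anticommute if $v$ is an end of $e$ and commute otherwise.

Let $P=P_{\rm edge}\oplus P_{\rm matter}$, where $P_{\rm edge}$ is determined by $u_e\Omega=\Omega$ for all $e$, and $P_{\rm matter}$ is any localized basis projection. Since $P_{\rm edge}$ is a direct sum of finite blocks, $\nu=\nu(P_{\rm matter})$. For finite sets of vertices put
\[
U_S:=\prod_{v\in S}U_v,\qquad \Pi_Z:=\prod_{v\in Z}\frac{1+U_v}2=2^{-|Z|}\sum_{S\subset Z}U_S .
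\]
The spin algebra of $Z$ is $\Pi_Z\mathcal A_Z\Pi_Z$. It is embedded into that of $V\supset Z$ by $O\mapsto O\Pi_V$. The {\it gauged state} is defined by
\begin{equation}\label{gauged}
\omega^{\rm s}(O):=2^{|Z|}\,\omega(O),\qquad O\in\Pi_Z\mathcal A_Z\Pi_Z,\quad Z^c\mbox{ connected}.
\end{equation}
This definition is consistent and normalized. Indeed, for a finite non-empty $S\subset Z^c$ there is an edge $e$ within $Z^c$ with exactly one end in $S$, and conjugation by $u_e$ shows that $\omega(OU_S)=0$.

With one matter mode per vertex the spins are qubits. Kitaev \cite{Kitaev} showed that the vortex-free ground state of the honeycomb model is obtained by this projection. In the non-abelian phase produced by the three-spin term, $P_{\rm matter}$ comes from a gapped finite range Hamiltonian and $\nu=\pm1$. More matter modes give the other values of $\nu$. The relation between the entropies in the following proof is due to Yao and Qi \cite{YQ}.

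\begin{teo}\label{ThmK} (Spin liquids)
For the state (\ref{gauged}), the partition (\ref{square}) and every $\varepsilon>0$,
\[
\gamma^{\rm s}=\log2+O(L^{-2+\varepsilon}),\qquad J^{\rm s}=\frac\pi6\,\nu+O(L^{-2+\varepsilon}).
\]
\end{teo}
\begin{proof}
Put $V:=ABC$ and $\iota:=2^{|V|/2}\Pi_V$. On the spin algebra of $V$ the gauged state is given by the vector $\iota\Omega$. Every finite non-empty $S$ has a boundary edge, so $\iota$ is isometric on the vectors fixed by all $u_e$.

Let $Z$ be one of the seven regions in (\ref{gamma}). Both $Z$ and $Z^c$ are connected, and $\rho_Z^{\rm s}=2^{|Z|}\Pi_Z\rho_Z\Pi_Z$. Let $\Theta$ be the product of the projections $(1+u_e)/2$ over the edges within $Z$. Then $\rho_Z=\Theta\rho_Z\Theta$, and $2^{|Z|}\Theta\Pi_Z\Theta=\Theta(1+U_Z)$ because $Z$ is connected. The parity $U_Z$ commutes with $\rho_Z$, and $\Pi_ZU_Z=\Pi_Z$. Consequently
\[
\rho_Z^{\rm s}\;\Pi_Z\Theta=\Pi_Z\Theta\;(2\rho_Z).
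\]
This intertwining relation passes to functions of the two density matrices. Applying it to $\Omega$ and multiplying by $\Pi_{V\setminus Z}$ we get
\[
K_Z^{\rm s}\,\iota\Omega=\iota\,(K_Z-\log2)\Omega .
\]
On the edge modes $c_Z$ has only the eigenvalues $0$ and $\pm1$, so $k_Z$ vanishes there. By (\ref{KOmega}), $K_Z\Omega$ is therefore fixed by all $u_e$. Taking scalar products gives $S_Z^{\rm s}=S_Z-\log2$ and $J^{\rm s}=J$. Hence $\gamma^{\rm s}=\gamma+\log2$, and Theorems~\ref{ThmS} and \ref{ThmJ} complete the proof.
\end{proof}

\section*{Appendix}

Here we prove Proposition~\ref{sharp}. As in Bravyi's example (see \cite{ZH}), we place a chain along the boundary so that only half of its modes lie inside.

The states conserve charge. By Remark~\ref{examples}~(iii) and Proposition~\ref{onepart} they satisfy
\[
S_Z=\Tr s(T_Z),\qquad J=i\Tr(p\,[k_X,k_Y]),\qquad k_Z=-2\artanh T_Z,
\]
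where $T_Z$ is the compression of $2p-1$ to $Z$. The last formula will only be used when $\|T_Z\|<1$.

Take two complex modes $u_j,v_j$ for each $j$ in $\Z$ or $\Z/n\Z$, weights $0<w_j<1$ and phases $\xi_j$. Define
\[
e_j^-:=\sqrt{w_j}\,u_j+\sqrt{1-w_j}\,v_j,\qquad e_j^+:=\sqrt{1-w_j}\,u_j-\sqrt{w_j}\,v_j ,
\]
and let $2p-1$ be the self-adjoint involution with $e_j^+\mapsto\xi_je_{j+1}^-$. Its compression $T$ to the modes $u_j$ has only the entries
\[
T_{j+1,j}=\overline{T_{j,j+1}}=\xi_j\sqrt{w_{j+1}(1-w_j)} .
\]

{\it Entropies.} Let $w_j=\frac12$ and $\xi_j=1$. The compression to the modes $v_j$ is then $-T$. On $m$ consecutive modes of either kind the eigenvalues are $\cos\frac{\pi l}{m+1}$, $1\le l\le m$. Integration of $\kappa(\cos\tau)=4\sum_{k\ \mathrm{odd}}k^{-1}\cos k\tau$ against $\frac12\sin\tau$ gives
\[
s(\cos\tau)=\sum_{k\ge1}b_k(1-\cos2k\tau),\qquad b_k:=\frac1{k(4k^2-1)} .
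\]
With $s_0:=\sum_kb_k$, the entropy of these $m$ modes is thus
\[
S(m)=(m+1)\Big(s_0-\sum_{l\ge1}b_{l(m+1)}\Big)=(m+1)s_0-\frac{\zeta(3)}{4m^2}+O(m^{-3}).
\]

For (i), take one infinite chain for each $y\in\Z^{d-1}$. Put $u_j$ at $(j,y)$ and $v_j$ at the neighbouring site in the second coordinate direction. Let the cubes follow one another in the first direction. A chain with both legs or no leg in the cubes contributes zero to $I(A:C|B)$. Exactly $2L^{d-2}$ chains have one leg in the cubes, and each of them contributes
\[
2S(2L)-S(L)-S(3L)=\tfrac{11}{72}\zeta(3)L^{-2}+O(L^{-3}).
\]
Finally, $S_{AC}=S_A+S_C$, so $\gamma=I(A:C|B)$.

For (ii), let $m$ be odd with $L\le m<L+2$, and take a ring with $n=3m$. Place $u_1,\dots,u_n$ in this order just inside the boundary of the square, with $m$ evenly spaced modes in each of $A$, $B$ and $C$. Place each $v_j$ next to $u_j$, in $D$. Range and density are bounded, and $\nu=0$ because the system is finite. The full ring has eigenvalues $\cos(2\pi l/n)$ and, $n$ being odd, entropy $S(n-1)$. Hence
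\[
\gamma=3S(2m)-3S(m)-S(3m-1)=\tfrac{85}{144}\zeta(3)m^{-2}+O(m^{-3}).
\]

{\it Modular commutator.} In the same ring set $w_1=1-w_n=1/m$ and $\xi_n=i$, so that $T_{1n}=i/m$. This bond joins $C$ to $A$ and occurs neither in $T_X$ nor in $T_Y$. These two matrices are proper principal submatrices of the irreducible non-negative contraction belonging to $\xi_n=1$, so they have norm less than $1$. Therefore $\alpha:=\artanh T_X$ and $\beta:=\artanh T_Y$ are symmetric with non-negative entries. The real part of $T$ does not contribute to $J$, and we obtain
\[
J=2i\Tr\big(T[\alpha,\beta]\big)=\frac4m\sum_{j=m+1}^{2m}\alpha_{1j}\beta_{jn}.
\]
For even $j$ only odd powers of $T_X$ connect $1$ to $j$, so $\alpha_{1j}=\int_0^1(1-tT_X)^{-1}_{1j}\,dt/t$. With $t=1/\cosh\theta$ the three-term recursion gives, for $2\le j\le2m$,
\[
(1-tT_X)^{-1}_{1j}=\frac{\sqrt{2(1-1/m)}\;\sinh((2m+1-j)\theta)}{\sinh(2m\theta)-t(1-1/m)\sinh((2m-1)\theta)} .
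\]
For $1/m\le\theta\le2/m$ the denominator is positive and $O(1/m)$. If $j\le5m/3$, the numerator is bounded below by a positive constant. These values of $\theta$ fill a $t$-interval of length $\gtrsim m^{-2}$, so $\alpha_{1j}\gtrsim1/m$ for even $j\le5m/3$.

The symmetry $j\mapsto n+1-j$ preserves parity, and it gives $\beta_{jn}\gtrsim1/m$ for even $j\ge4m/3+1$. There are $\gtrsim m$ indices satisfying both conditions, and all other terms are non-negative. Hence $J\gtrsim m^{-2}$. \hfill$\Box$

\end{document}
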